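\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,euscript}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newenvironment{ex}{\begin{trivlist}\item[]{\it Example:}}{\end{trivlist}}
\newenvironment{rem}{\begin{trivlist}\item[]{\it Remark.}}{\end{trivlist}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\scB}{{\EuScript B}}
\newcommand{\scM}{{\EuScript M}}
\newcommand{\scP}{{\EuScript P}}
\newcommand{\w}{\omega}
\newcommand{\wt}{\widetilde{\omega}}
\newcommand{\lam}{\lambda}
\newcommand{\di}{\partial}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\vc}{{\mathbf c}}
\newcommand{\vd}{{\mathbf d}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\xbar}{{\bar x}}
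\newcommand{\ybar}{{\bar y}}
\newcommand{\ubar}{{\bar u}}
\newcommand{\pbar}{{\bar p}}
\newcommand{\qbar}{{\bar q}}
\newcommand{\pro}[1]{\langle #1\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Integrable characteristic subsystems]{Parametric B\"acklund Transformations:\\ Integrable Characteristic Subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clelland and Ivey gave a condition on the invariants of a parametric B\"acklund transformation which implies that corresponding characteristic systems of the two Monge-Amp\`ere equations contain integrable subsystems. We prove that, under their nondegeneracy assumption, the condition is also necessary outside a class of Darboux semi-integrable equations. When the parameter is essential, an integrable subsystem for just one of the equations already forces it. Examples show that none of these hypotheses can be omitted. We also give new sufficient conditions, prove a trichotomy that covers the exceptional cases, and answer a question of Clelland and Ivey about two relations among the invariants.
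\end{abstract}

\maketitle

\section{Introduction}\label{intro}
In this paper we examine the characteristics of two hyperbolic Monge-Amp\`ere equations linked by a one-parameter family of B\"acklund transformations. We ask when the characteristic systems have first integrals, such as the coordinates $x$ and $y$ of a \emph{wavelike} equation
\begin{equation}\label{wavelike}
u_{xy}=f(x,y,u,u_x,u_y),
\end{equation}
and whether this can be decided from the lowest-order invariants of the transformation. Two transformations illustrate the issue.

\begin{ex}
The classical system
\[
u_x-\ubar_x=2\lam\sin\tfrac12(u+\ubar),\qquad u_y+\ubar_y=2\lam^{-1}\sin\tfrac12(u-\ubar)
\]
relates two solutions of the sine-Gordon equation $u_{xy}=\sin u$, written in the same variables $x,y$. Now let $\phi(x,\xbar)$ be any function with $\phi_{x\xbar}+2e^\phi\ne0$. We show in \S\ref{Lsec} that
\begin{equation}\label{LBT}
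\begin{gathered}
u_x=\phi_x-2e^{(u-\ubar+\phi)/2},\qquad \ubar_\xbar=\phi_\xbar+2e^{(\ubar-u+\phi)/2},\\
\ybar=y,\qquad \ubar_\ybar=u_y+e^{(u+\ubar-\phi)/2}
\end{gathered}
\end{equation}
is a B\"acklund transformation between solutions $u(x,y)$ and $\ubar(\xbar,\ybar)$ of Liouville's equation $u_{xy}=e^u$. Here $x$ and $\xbar$ are first integrals for the same family of characteristics, but the relation between them depends on the solutions.
\end{ex}

A \emph{hyperbolic Monge-Amp\`ere system} $\I$ on a 5-manifold $\scM$ is an exterior differential system locally generated by a contact form $\theta$ and 2-forms $\eta^1\wedge\eta^2$, $\eta^3\wedge\eta^4$ whose sum is $d\theta$ modulo $\theta$. Its \emph{characteristic systems} are $\calC_1=\{\theta,\eta^1,\eta^2\}$ and $\calC_2=\{\theta,\eta^3,\eta^4\}$. We concentrate on $\calC_1$; every statement has a counterpart for $\calC_2$. A \emph{first integral} is a function whose differential lies in $\calC_1$.

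A \emph{B\"acklund transformation} between $(\scM_1,\I_1)$ and $(\scM_2,\I_2)$ is a 6-manifold $\scB\subset\scM_1\times\scM_2$ such that the projections $\pi_1,\pi_2$ are submersions, the contact forms $\theta_1,\theta_2$ are independent, and, modulo $\theta_1,\theta_2$, the forms $d\theta_1,d\theta_2$ are a basis for the 2-forms of each of $\I_1$ and $\I_2$. It matches the characteristic systems $\calC_{11},\calC_{12}$ of $\I_1$ with the characteristic systems $\calC_{21},\calC_{22}$ of $\I_2$. A \emph{parametric} transformation is a 7-manifold $\scP\subset\scM_1\times\scM_2\times\R$ foliated by B\"acklund transformations $\scB_\lam$, where $\lam$ is the last coordinate. We write
\[
r_i=\text{the rank of the largest integrable subsystem of }\calC_{i1}.
\]

Extending the $G$-structure of \cite{C02}, Clelland and Ivey \cite{CI05} attached to $\scP$ vector-valued invariants $B=[B_1\ B_2]$, $C=[C_1\ C_2]$, $D=[D_1\ D_2]$ and $E=[E_1\ E_2]$, which we recall in \S\ref{Gsec}. We put $B\wedge C=B_1C_2-B_2C_1$ and $C\cdot D=C_1D_1+C_2D_2$, and similarly for other pairs. Their main general result is the following.

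\begin{thm*}[{\cite[Theorem 2]{CI05}}]
Suppose that at least two of $B,C,E$ are nonzero. If $B$ and $E$ are multiples of $C$, then $r_1\ge1$ and $r_2\ge1$.
\end{thm*}

Later, in \cite{CI13}, they characterized the transformations between wavelike equations that preserve the independent variables, by the existence of integrable subsystems \emph{common} to corresponding characteristic systems. There the wavelike form of the equations and the preservation of the variables are treated as separate properties. Hu \cite{Hu} proved that integrable subsystems exist for two classes of transformations between Euler-Lagrange systems. None of these results says what an integrable subsystem of one equation, or of each equation separately, implies about the transformation. To answer this we need three definitions.

\begin{defn}\label{defs}
\begin{enumerate}
\item $\scP$ \emph{preserves a characteristic coordinate} if locally there is a function $\xi$ on $\scP$, with $d\xi\wedge d\lam\ne0$, whose restriction to each $\scB_\lam$ is the pullback both of a first integral on $\scM_1$ and of a first integral on $\scM_2$.
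\item $\I$ is \emph{flat} if locally $\calC_1$ contains 1-forms $\sigma^1,\sigma^2$, independent modulo $\theta$, with $d\sigma^1,d\sigma^2\in\I$.
\item The parameter is \emph{removable over $\scM_i$} if locally the Pfaffian system $\calK=\{\theta_1,\theta_2,d\lam\}$ has an infinitesimal symmetry $Y$ which is tangent to the fibers of $\pi_i$ and has $Y\lam=1$. It is \emph{essential} if it is removable over neither $\scM_1$ nor $\scM_2$.
\end{enumerate}
\end{defn}

\begin{rem}
Flatness is a strong form of Darboux semi-integrability. On a solution $\sigma^1$ and $\sigma^2$ are closed and proportional, so $I=\sigma^2/\sigma^1$ and $dI/\sigma^1$ are characteristic integrals of orders two and three. For \eqref{wavelike}, flatness means that some expression $a\,u_{xx}+b$, with $a\ne0$ and $b$ functions of $x,y,u,u_x,u_y$, is independent of $y$ on solutions. Liouville's equation is flat and the sine-Gordon equation is not. Removability is the usual notion for a family of coverings (cf.\ \cite{IK}): the flow of $Y$ identifies the extensions $\scB_\lam\to\scM_i$ with one another.
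\end{rem}

We work locally with smooth objects, under the usual constant rank convention. That is, each distribution we introduce has constant rank, each tensor whose vanishing we discuss vanishes identically or nowhere, and each property in Definition \ref{defs} holds near every point or near none. This is true in a neighborhood of each point of a dense open subset of $\scP$.

\begin{thm}\label{main}
Suppose that at least two of $B,C,E$ are nonzero and that neither $\I_1$ nor $\I_2$ is flat. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $B$ and $E$ are multiples of $C$;
\item[(b)] $\scP$ preserves a characteristic coordinate;
\item[(c)] each of $\calC_{11}$ and $\calC_{21}$ contains a nonzero integrable subsystem.
\end{enumerate}
If $B\ne0$, they are equivalent to the single equation $B\wedge C=0$. If the parameter is essential, they are equivalent to
\begin{enumerate}
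\item[(d)] at least one of $\calC_{11}$ and $\calC_{21}$ contains a nonzero integrable subsystem.
\end{enumerate}
\end{thm}

The proof is in \S\ref{gensec}. We also show the following.
\begin{itemize}
\item Each of the three hypotheses is needed, even in the presence of the other two. For flat systems, (c) does not imply (a) (\S\ref{Lsec}) and (d) does not imply (c) (\S\ref{SLsec}). For a removable parameter, (d) does not imply (c) (\S\ref{Chsec}). When $B=E=0$, (a) does not imply (d) (\S\ref{KGsec}).
\item With all three hypotheses dropped, a transformation satisfying (d) is of exactly one of three types, all of which occur (Theorem \ref{tri}).
\item If $C$ and $D$ are nonzero, the equation $C\cdot D=0$ implies (c) with no condition on $B$ or $E$ (Theorem \ref{suff}). This leads to an exact form of \cite[Corollary 7.1]{CI05}.
\item The first question at the end of \cite{CI05} asks whether $E\wedge C=0$ and $B\cdot D=0$ always hold and, if not, what they mean. Both can fail, even for an essential parameter (\S\ref{Lsec}). Proposition \ref{meaning} interprets them.
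\end{itemize}

\section{The $G$-structure and a partial connection}\label{Gsec}

\subsubsection*{Characteristic distributions}
For a hyperbolic Monge-Amp\`ere system, let $V$ and $U$ be the rank two distributions annihilated by $\calC_1$ and $\calC_2$ respectively. Then $\ker\theta=U\oplus V$, and $d\theta(U,V)=0$ gives $[U,V]\subset U+V$. For sections $v$ of $V$ and $X$ of $U$, let $\nabla_vX$ be the $U$-component of $[v,X]$. As with Bott's connection for a foliation, this defines a partial connection on $U$, and hence on $U^*$, in the directions of $V$.

If $\sigma$ is a section of $\calC_1$, then
\[
d\sigma(v,X)=v(\sigma(X))-\sigma(\nabla_vX).
\]
A 2-form belongs to $\I$ exactly when it vanishes on $U\times V$. So $d\sigma\in\I$ if and only if $\sigma|_U$ is parallel, and \emph{$\I$ is flat if and only if $U$ has local parallel frames}.

Put $V'=V+[V,V]$. Since $d\theta$ is nonzero on $V$, we have $T\scM=U\oplus V'$. The differential of a first integral annihilates $V'$, so it is determined by its restriction to $U$, which is parallel. Hence there are at most two independent first integrals, and a system with two is flat.

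\subsubsection*{Structure equations}
By \cite[\S2]{CI05}, $\scP$ has local coframes $(d\lam,\theta_1,\theta_2,\w^1,\dots,\w^4)$ with the following properties. For certain functions $D_k$, set
\begin{alignat*}{2}
\wt^1&=\w^1+D_2\,d\lam,&\qquad \wt^2&=\w^2-D_1\,d\lam,\\
\wt^3&=\w^3+D_4\,d\lam,& \wt^4&=\w^4-D_3\,d\lam .
\end{alignat*}
Then
\begin{alignat*}{2}
\pi_1^*\calC_{11}&=\{\theta_1,\w^1,\w^2\},&\qquad \pi_1^*\calC_{12}&=\{\theta_1,\wt^3,\wt^4\},\\
\pi_2^*\calC_{21}&=\{\theta_2,\wt^1,\wt^2\},& \pi_2^*\calC_{22}&=\{\theta_2,\w^3,\w^4\},
\end{alignat*}
and, for $k=1,2$,
\begin{equation}\label{streq}
\begin{aligned}
d\theta_1&\equiv A_1\,\w^1\wedge\w^2+\wt^3\wedge\wt^4&&\bmod\theta_1,\\
d\theta_2&\equiv \wt^1\wedge\wt^2+A_2\,\w^3\wedge\w^4&&\bmod\theta_2,\\
d\w^k&\equiv B_k\,\theta_1\wedge\theta_2+C_k\,\wt^3\wedge\wt^4+E_k\,d\lam\wedge\theta_1&&\bmod\w^1,\w^2,
\end{aligned}
\end{equation}
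where $A_1A_2\ne0,1$. These equations define $B,C,D,E$.

Let $(X_0,t_2,t_1,X_1,\dots,X_4)$ be the dual frame, so that $\theta_1(t_2)=\theta_2(t_1)=1$, and put
\[
s_1=X_0-D_4X_3+D_3X_4,\qquad s_2=X_0-D_2X_1+D_1X_2 .
\]
We use braces for spans. The kernel of $d\pi_i$ is $\{t_i,s_i\}$, with $t_i\lam=0$ and $s_i\lam=1$. The distributions $U=\{X_1,X_2\}$ and $V=\{X_3,X_4\}$ together form the annihilator of $\calK$, and each $d\pi_i$ maps them isomorphically onto the distributions of the same names on $\scM_i$. Again $[U,V]\subset U+V$, so $\nabla$ is defined on $\scP$, and it is the pullback of the partial connection on either $\scM_i$. Since $A_1A_2\ne1$,
\begin{equation}\label{generate}
U+V+[U,U]+[V,V]=\ker d\lam .
\end{equation}
The distribution $V+\{t_i,s_i\}$ is an inverse image under $d\pi_i$, so it is invariant under $t_i$ and $s_i$. As $[v,t_i]$ and $[v,s_i]$ annihilate $\lam$, there are sections $\mu_i,\nu_i$ of $V^*$ with
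\begin{equation}\label{munu}
[v,t_i]\equiv\mu_i(v)\,t_i,\qquad [v,s_i]\equiv\nu_i(v)\,t_i\mod V .
\end{equation}
Evaluating $d\theta_2$ on $(v,s_1)$ gives $\nu_1=-A_2(D_3\,\w^3+D_4\,\w^4)$.

Let $\pr Z=\w^1(Z)X_1+\w^2(Z)X_2$. This is the projection onto $U$ with kernel $N=V+\{t_1,t_2,s_1\}$. By \eqref{streq}, the four invariants are the components of
\begin{equation}\label{vectors}
\begin{aligned}
\vb&=\pr[t_1,t_2]=B_1X_1+B_2X_2,\\
\vc&=\pr[X_4,X_3]=C_1X_1+C_2X_2,\\
\vd&=\pr s_2=-D_2X_1+D_1X_2,\\
\ve&=\pr[t_2,s_1]=E_1X_1+E_2X_2 .
\end{aligned}
\end{equation}
Thus $C\cdot D=0$ means that $\vc,\vd$ are dependent, and $B\cdot D=0$ means that $\vb,\vd$ are dependent.

\begin{prop}\label{transport}
For every $v\in V$,
\[
\nabla_v\vb\equiv(\mu_1+\mu_2)(v)\,\vb,\qquad \nabla_v\vd\equiv0,\qquad
\nabla_v\ve\equiv\mu_2(v)\,\ve-\nu_1(v)\,\vb\mod\vc .
\]
\end{prop}
\begin{proof}
If $Z$ is a section of $N$, then $\pr[v,Z]$ is a multiple of $\vc$ by the last line of \eqref{streq}. Hence $\nabla_v\pr Z\equiv\pr[v,Z]$ modulo $\vc$ for every vector field $Z$. By \eqref{munu} and the Jacobi identity,
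\begin{equation}\label{jacobi}
\begin{gathered}
{[v,[t_1,t_2]]}\equiv(\mu_1+\mu_2)(v)\,[t_1,t_2],\qquad [v,s_i]\equiv0,\\
{[v,[t_2,s_1]]}\equiv\mu_2(v)\,[t_2,s_1]-\nu_1(v)\,[t_1,t_2]
\end{gathered}
\end{equation}
modulo $N$. Now apply $\pr$.
\end{proof}

A preserved characteristic coordinate is a function, independent of $\lam$ in the sense that $d\xi\wedge d\lam\neq0$, which is annihilated by $V$, $t_1$ and $t_2$. If $C=0$, then $B=E=0$ by \cite[Proposition 2.1]{CI05}. In that case $N$ is involutive, there are two preserved coordinates, and $r_1=r_2=2$. If $C\ne0$, set
\[
\w=C_1\w^2-C_2\w^1,\qquad H=\ker\w=N+\{\vc\},\qquad H_0=H\cap\ker d\lam .
\]
Since $[X_4,X_3]\equiv\vc+t_2+A_2t_1$ modulo $V$, we have
\begin{equation}\label{Hsplit}
H_0=V'\oplus\{t_1,t_2\},\qquad H=H_0\oplus\{s_1\}.
\end{equation}

\begin{prop}\label{parallel}
Suppose $C\ne0$.
\begin{enumerate}
\item $\scP$ preserves a characteristic coordinate if and only if the line $\{\vc\}$ is parallel and $B\wedge C=0$. In that case $H_0$ is involutive, and $\w$ is integrable if and only if $E\wedge C=0$.
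\item If $\{\vc\}$ is parallel and $B\wedge C\ne0$, then $r_1=r_2=2$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{Hsplit}, a function annihilated by $V,t_1,t_2$ is annihilated by $H_0$, which has corank one on each slice. So a coordinate is preserved exactly when $H_0$ is involutive. This implies that $\{\vc\}$ is parallel.

We always have $[V,N]\subset H$. If $\{\vc\}$ is parallel, then $[V,H]\subset H$, and the Jacobi identity gives $[V',H]\subset H$. The 2-form $\w([\cdot,\cdot])$ on $H$ is then determined by
\[
\w([t_1,t_2])=-B\wedge C,\qquad \w([t_2,s_1])=-E\wedge C,\qquad \w([t_1,s_1])=0 .
\]
This proves (1). If $B\wedge C\ne0$, then $V'$ is exactly the Cauchy characteristic distribution of $H_0$, so it is involutive. Its image $V'$ on $\scM_i$ is then involutive of rank three, and $r_i=2$.
\end{proof}

\subsubsection*{Constructing examples}
Three of our examples are quotients. The next statement is a form of the symmetry reduction of Anderson and Fels \cite{AF}, with symmetries replaced by pseudosymmetries in the sense of Sokolov \cite{S}.

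\begin{prop}\label{construct}
Let $U,V$ be rank two distributions on a 6-manifold $\scB$, with $U\cap V=0$ and $[U,V]\subset U+V$. Let $t_1,t_2$ be vector fields with $[t_i,U]\subset U+\{t_i\}$ and $[t_i,V]\subset V+\{t_i\}$. Suppose that $t_1$, $t_2$, $[U,U]$ and $[V,V]$ determine four distinct lines in $T\scB/(U+V)$. Then $U,V$ descend to the characteristic distributions of a hyperbolic Monge-Amp\`ere system on each local quotient $\scM_i=\scB/t_i$, and $\scB$ is a B\"acklund transformation between these systems.
\end{prop}
\begin{proof}
The bracket conditions on $t_i$ say that $U$ and $V$ descend. Let $\theta_i$ annihilate $U+V$ on $\scM_i$. Then $d\theta_i(U,V)=0$, and $d\theta_i$ is nonzero on $U$ and on $V$ because the line of $t_i$ differs from those of $[U,U]$ and $[V,V]$. So $\theta_i$ is a contact form, and together with area forms on $U$ and $V$ it generates the required system. On $\scB$, the forms $\theta_1,\theta_2$ are independent because the lines of $t_1,t_2$ differ. The restrictions of $d\theta_1,d\theta_2$ to $U+V$ are independent combinations of the two area forms because the lines of $[U,U]$ and $[V,V]$ differ.
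\end{proof}

We will also use a test for flatness. Suppose that $U$ and $V$ have frames with
\begin{equation}\label{kappa}
[X_2,X_3]\equiv[X_2,X_4]\equiv[X_1,X_4]\equiv0,\qquad [X_1,X_3]\equiv\kappa X_2\mod V .
\end{equation}
The $X_1$-coefficient of a parallel section of $U$ is then annihilated by $V$, and where it is nonzero we may divide by it. So if $\I_1$ or $\I_2$ is flat, there is a parallel section $X_1+gX_2$, that is, a solution of
\begin{equation}\label{flattest}
X_4g=0,\qquad X_3g=\kappa .
\end{equation}

\section{Liouville's equation}\label{Lsec}

\subsection*{B\"acklund transformations}
Give $\scM_1$ the coordinates $(x,y,u,p,q)$ and the system generated by
\[
\theta_1=du-p\,dx-q\,dy,\qquad dx\wedge\tau,\qquad dy\wedge\eta,
\]
where $\tau=dp-e^udy-\frac12p^2dx$ and $\eta=dq-e^udx$. Use bars on the second copy $\scM_2$. Here $V=\{\di_y+q\di_u+e^u\di_p,\ \di_q\}$, and its first integrals are the functions of $x$. Thus $r_1=r_2=1$.

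In \eqref{LBT} take $\phi=\psi(x,\xbar)+\lam$, and put
\[
\alpha=e^{(u-\ubar+\phi)/2},\qquad\beta=e^{(\ubar-u+\phi)/2},\qquad\Lambda=\phi_{x\xbar}+2e^\phi .
\]
Then $(x,\xbar,y,u,\ubar,q,\lam)$ are coordinates on $\scP$, and differentiating \eqref{LBT} gives
\begin{equation}\label{tau}
\begin{aligned}
\tau&=\Lambda\,d\xbar+(\phi_{xx}-\tfrac12\phi_x^2)\,dx-\alpha(\theta_1-\theta_2+d\lam),\\
\bar\tau&=\Lambda\,dx+(\phi_{\xbar\xbar}-\tfrac12\phi_\xbar^2)\,d\xbar-\beta(\theta_1-\theta_2-d\lam),
\end{aligned}
\end{equation}
together with $\bar\eta\equiv\eta$ modulo $dy$ and $\calK$. Modulo $\calK$, the 2-forms of either system therefore span $\{dx\wedge d\xbar,\ dy\wedge\eta\}$ where $\Lambda\ne0$, and
\[
d\theta_1\equiv\Lambda\,dx\wedge d\xbar+dy\wedge\eta,\qquad d\theta_2\equiv-\Lambda\,dx\wedge d\xbar+dy\wedge\eta .
\]
So we have a parametric B\"acklund transformation. It preserves no characteristic coordinate, since $x$ and $\xbar$ are independent on each slice.

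\subsection*{$G$-structure invariants}
From now on let $\psi=x\xbar$, so that $p=\xbar-2\alpha$, $\pbar=x+2\beta$, $\alpha\beta=e^\phi$ and $\Lambda=1+2\alpha\beta$. The forms in $\pi_1^*\calC_{11}$ that annihilate $t_2$ are spanned by
\[
(\Lambda/\beta)\,dx-\theta_1,\qquad(\Lambda/\alpha)\,d\xbar+\theta_2-d\lam ,
\]
so we may use these two forms to take components of the vectors \eqref{vectors}. After rescaling $t_1$ and $t_2$, equations \eqref{tau} give the following values.
\[
\begin{array}{c|ccccc}
&dx&d\xbar&d\lam&\theta_1&\theta_2\\ \hline
t_1&0&1&0&0&-\Lambda/\alpha\\
t_2&1&0&0&\Lambda/\beta&0\\
s_1&0&\alpha/\Lambda&1&0&0\\
s_2&-\beta/\Lambda&0&1&0&0
\end{array}
\]
In particular $t_1\alpha=\frac12$, $t_2\beta=-\frac12$ and $s_1\alpha=\alpha/(2\Lambda)$. Since $\theta_i$ is invariant under $t_i$ and $s_i$, we find
\begin{alignat*}{2}
\theta_1([t_1,t_2])&=\frac{\Lambda-2x\alpha}{2\alpha\beta},&\qquad
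\theta_2([t_1,t_2])&=-\frac{\Lambda+2\xbar\beta}{2\alpha\beta},\\
\theta_1([t_2,s_1])&=\frac{\Lambda+2x\alpha}{2\beta\Lambda},&
d\xbar([t_2,s_1])&=\frac{\alpha(\Lambda+2\xbar\beta)}{2\beta\Lambda^2},
\end{alignat*}
and the other forms in the table vanish on these two brackets. On $[V,V]$ we have $dx=d\xbar=0$ and $\theta_1=\theta_2$. Hence, up to nonzero factors,
\begin{alignat*}{2}
\vb&=(\Lambda-2x\alpha,\ \Lambda+2\xbar\beta),&\qquad\vc&=(-1,1),\\
\ve&=(-\Lambda-2x\alpha,\ \Lambda+2\xbar\beta),&\vd&=(1,1).
\end{alignat*}
Thus $B\wedge C$, $E\wedge C$ and $B\cdot D$ are nonzero multiples of
\[
\Lambda-x\alpha+\xbar\beta,\qquad x\alpha-\xbar\beta,\qquad x\alpha+\xbar\beta
\]
respectively. All three are nonzero on a dense open set.

\subsection*{The parameter}
Use $\xbar,\lam$ as fiber coordinates for $\pi_1$, and suppose that $Y=\di_\lam+h\,\di_\xbar$ is a symmetry of
\[
\calK=\{\theta_1,\ d\lam,\ \tau-\Lambda\,d\xbar+\tfrac12\xbar^2dx\}.
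\]
Then $(Y\Lambda)\,d\xbar+\Lambda\,dh-\xbar h\,dx$ vanishes on $U+V$. Its vanishing on $V$ gives $h=h(x,\xbar,\lam)$. Since $dx$ and $d\xbar$ are independent on $U$, the function $g=\Lambda h$ must satisfy
\[
g_\xbar=-2e^\phi,\qquad g_x=\xbar g .
\]
Cross-differentiation gives $g=0$, which contradicts the first equation. The same argument with $\bar\tau$ applies to $\pi_2$. So the parameter is essential.

\subsection*{Two variants involving the wave equation}
First, consider the equations
\begin{equation}\label{waveBT}
\ybar=y,\qquad\qbar=q,\qquad\ubar=u+\lam x,\qquad\pbar=p+x\xbar
\end{equation}
relating two copies of $u_{xy}=0$. They give $\theta_2-\theta_1=(p+\lam)\,dx-\pbar\,d\xbar+x\,d\lam$, and so
\[
d\xbar\wedge d\pbar\equiv\frac{p+\lam}{\pbar}\,dx\wedge dp\mod\calK .
\]
Hence \eqref{waveBT} is a B\"acklund transformation where $p+\lam$ and $\pbar$ are nonzero and distinct, and $r_1=r_2=2$. The differential of a preserved coordinate would be a multiple of $dp+\xbar\,dx=d\pbar-x\,d\xbar$ on each slice, but this form is not integrable there. So no coordinate is preserved, and $C\neq0$. The same form annihilates $V'$ and the fibers of both projections. It is therefore a multiple of $\w$, and $C\cdot D=\w(s_2)=0$. Finally, $D\ne0$ where $x\ne0$. Otherwise $s_2\equiv s_1$ modulo $V$, so $s_2$ would annihilate $x$ and $\xbar$, and $(\theta_2-\theta_1)(s_2)$ would equal $x$.

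Second, take the classical transformation from the wave equation on $\scM_1$ to Liouville's equation on $\scM_2$, which preserves $x$ and $y$ (see \cite[\S1]{CI09}). Compose it with the symmetries
\begin{equation}\label{shear}
(x,y,u,p,q)\mapsto(x+\lam p,\ y,\ u+\tfrac12\lam p^2,\ p,\ q)
\end{equation}
of $\I_1$. Then $(r_1,r_2)=(2,1)$, so $C\ne0$, and $\xbar=x+\lam p$ is a preserved coordinate. If $\w$ were integrable, its leaves would be unions of fibers of $\pi_1$. This is impossible, because the level sets of $x+\lam p$ in $\scM_1$ vary with $\lam$. By Proposition \ref{parallel}, $B\wedge C=0$ and $E\wedge C\ne0$.

\section{A flat system without first integrals}\label{SLsec}

\subsection*{B\"acklund transformations}
Let $\scM_2$ be the space of 3-jets $(y,z,z_1,z_2,z_3)$ of functions $z(y)$ with $z_1\ne0$, and let $V$ be its contact distribution, which is bracket-generating. For a polynomial $f$ of degree at most two, let $\pro f$ be the prolongation of $f(z)\di_z$. It is a symmetry of $V$. At a point where $z=z_0$, the map $f\mapsto\pro f$ identifies these polynomials with $T\scM_2/V$, and $(z-z_0)^2$ corresponds to $[V,V]$.

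On $\scB_\lam=\scM_2\times\R$, with last coordinate $x$, keep $V$ and put
\[
U=\{\di_x+\lam\pro1,\ \pro{z^2-x^2}\},\qquad t_1=\pro{(z-x)^2},\qquad t_2=\di_x,
\]
where $x\ne0$ and $\lam\ne0,1$. Then
\begin{align*}
U+\{t_1\}&=\{\di_x+\lam\pro1,\ \pro{z-x},\ \pro{(z-x)^2}\},\\
U+\{t_2\}&=\{\di_x,\ \pro1,\ \pro{z^2}\}
\end{align*}
are invariant under $t_1$ and $t_2$ respectively. The space $T\scB_\lam/(U+V)$ consists of the polynomials modulo $z^2-x^2$, and the four lines of Proposition \ref{construct} are spanned by
\[
z-x,\qquad 1,\qquad \lam z-x,\qquad 2z_0z-x^2-z_0^2 .
\]
These are generically distinct. The quotient by $t_2$ does not depend on $\lam$. Neither does the quotient by $t_1$, as the substitution $\tilde x=(1-\lam)x$, $\tilde z=z-\lam x$ shows. We therefore have a parametric transformation.

\subsection*{Invariants and the parameter}
On a slice, $V$ annihilates only the functions of $x$. Since $t_1x=0$ and $t_2x=1$, we get $(r_1,r_2)=(1,0)$. Also $B\ne0$, because
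\[
[t_1,t_2]=2\pro{z-x}=x^{-1}\bigl(\pro{z^2-x^2}-t_1\bigr).
\]
A vector field removing the parameter over $\scM_2$ or over $\scM_1$ would have the form
\[
\di_\lam+h\,t_2\qquad\text{or}\qquad\di_\lam+\frac{x}{1-\lam}\bigl(\di_x+\pro1\bigr)+h\,t_1
\]
respectively. In both cases, brackets with $V$ give $h=h(x,\lam)$. In the first case the bracket with $\pro{z^2-x^2}$ forces $h=0$, and $\di_\lam$ does not preserve $U+V$. In the second case the brackets with the two generators of $U$ give
\[
xh_x=(\lam-1)h,\qquad h=-\frac1{2x(1-\lam)},
\]
which are incompatible for $\lam\ne0$. So the parameter is essential.

\section{Chebyshev nets on the sphere}\label{Chsec}

\subsection*{B\"acklund transformations}
Let $L_1,L_2,L_3$ be left-invariant vector fields on $SO(3)$ with $[L_1,L_2]=L_3$ and its cyclic permutations. Let $K_j$ be the right-invariant field that equals $L_j$ at the identity. On $\scB=SO(3)\times\R^3$, with coordinates $x,y,u$ on the second factor, define $U=\{X_1,X_2\}$ and $V=\{X_3,X_4\}$ by
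\begin{alignat*}{2}
X_1&=\di_x+L_1,&\qquad X_2&=L_3-\di_u,\\
X_3&=\di_y+\cos u\,L_1+\sin u\,L_2,& X_4&=\di_u .
\end{alignat*}
This is the classical system for Chebyshev nets with angle $u$ on the unit sphere. Relations \eqref{kappa} hold with $\kappa=\sin u$.

The fields $t_1=K_1$ and $t_2=\di_x+K_2$ commute with all the $X_k$. At the identity, with $u=3\pi/4$, the four lines of Proposition \ref{construct} are spanned by $L_1$, $L_2-L_1$, $L_2$ and $L_1+L_2$, so they are distinct. We keep $\pi_1$ fixed and compose $\pi_2$ with the time $\lam$ flow of the symmetry $K_3$. This gives a parametric transformation for $\lam$ near zero.

\subsection*{Invariants}
At the chosen point with $\lam=0$, both $\vb$ and $\vd$ are nonzero multiples of $\pr K_3=X_2$. So $B$ and $D$ are nonzero nearby. In particular the family depends nontrivially on $\lam$ in the sense of \cite{CI05}, although the parameter is removable by construction.

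Suppose $X_4g=0$. If $X_3g=0$, then $g_y=L_1g=L_2g=0$, so $g$ is a function of $x$. Thus $(r_1,r_2)=(1,0)$. If $X_3g=\sin u$, then $L_1g=0$ and $L_2g=1$. This gives $L_3g=0$ and then $L_2g=[L_3,L_1]g=0$, a contradiction. By \eqref{flattest}, neither system is flat.

\section{Potentials for the Klein-Gordon equation}\label{KGsec}

\subsection*{B\"acklund transformations}
The forms $dx$, $p^2dx+u^2dy$ and $u^2dx+q^2dy$ are closed on solutions of $u_{xy}=u$. We adjoin potentials $z,w$ for two combinations of them and discard $x$. The result is the manifold $\scB_{\lam,\mu}$ with coordinates $(y,u,p,q,z,w)$ and
\begin{alignat*}{2}
X_1&=p\di_u+u\di_q+(p^2+\mu)\di_z+(u^2+\lam p^2)\di_w,&\qquad X_2&=\di_p,\\
X_3&=\di_y+q\di_u+u\di_p+u^2\di_z+(q^2+\lam u^2)\di_w,& X_4&=\di_q .
\end{alignat*}
Relations \eqref{kappa} hold with $\kappa=p$. Take $t_1=\di_w$ and $t_2=\di_z$. Modulo $U+V$,
\begin{align*}
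p\,[X_2,X_1]&\equiv(p^2-\mu)\di_z+(\lam p^2-u^2)\di_w,\\
p\,[X_4,X_3]&\equiv-(p^2+\mu)\di_z+(2pq-u^2-\lam p^2)\di_w,
\end{align*}
so Proposition \ref{construct} applies at generic points. The quotient by $t_1$ depends only on $\mu$, and the quotient by $t_2$ only on $\lam$. For $\lam=\rho^2>0$, the map
\[
(y,u,p,q,z,w)\mapsto(\rho y,\ u,\ \rho p,\ q/\rho,\ \rho z,\ w/\rho)
\]
identifies $\scB_{\lam,1}$ with $\scB_{1,\lam}$. These manifolds therefore form a parametric transformation between two fixed systems.

\subsection*{Invariants and the parameter}
On the family $\scB_{\lam,1}$ we have $[t_1,t_2]=0$ and $s_1\equiv\di_\lam$ modulo $t_1$. Hence $B=E=0$.

If $g$ and $X_3g$ are both independent of $q$, then $g_u=g_w=0$ and
\[
X_3g=g_y+u\,g_p+u^2g_z .
\]
Comparing powers of $u$, we see that $X_3g=0$ only for constant $g$, that $X_3g=p$ is impossible, and that $X_3g=u^2$ only if $g-z$ is constant. So $r_1=r_2=0$, and neither system is flat.

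A symmetry $\di_\lam+h\di_w$ of the family $\scB_{\lam,1}$ would satisfy $X_4h=0$, $X_3h=u^2$ and $X_1h=p^2$, whereas $X_1z=p^2+1$. A symmetry $\di_\lam+h\di_z$ of the family $\scB_{1,\lam}$ would satisfy $X_4h=X_3h=0$ and $X_1h=1$. Neither exists, so the parameter is essential.

\section{General Results}\label{gensec}

\subsubsection*{Sufficient conditions}
Cases (i) and (iii) of the next theorem together contain the theorem of Clelland and Ivey. Case (i) can also be obtained by applying their argument to a single slice.

\begin{thm}\label{suff}
Suppose $C\ne0$. Then $\calC_{11}$ and $\calC_{21}$ both contain nonzero integrable subsystems in each of the following cases:
\begin{enumerate}
\item[(i)] $B\ne0$ and $B\wedge C=0$;
\item[(ii)] $D\ne0$ and $C\cdot D=0$;
\item[(iii)] $B=0$, $E\ne0$ and $E\wedge C=0$;
\item[(iv)] $B\ne0$, $E=0$ and $[D_3\ D_4]\ne0$.
\end{enumerate}
Moreover $\scP$ preserves a characteristic coordinate, except possibly in case (ii) when $r_1=r_2=2$.
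\end{thm}
\begin{proof}
In case (iv) we have $\nu_1\ne0$, and the last formula of Proposition \ref{transport} shows that $\vb$ is a multiple of $\vc$. So (iv) implies (i). In cases (i), (ii), (iii), the vector $\vb$, $\vd$, $\ve$ respectively spans $\{\vc\}$, and by Proposition \ref{transport} its covariant derivatives lie in $\{\vc\}$. Thus $\{\vc\}$ is parallel, and Proposition \ref{parallel} applies.
\end{proof}

Corollary 7.1 of \cite{CI05} produces an integrable 1-form shared by the two systems on $\scP$, when $D$ is perpendicular to all of $B,C,E$ and two of these are nonzero. The exact condition is as follows.

\begin{cor}\label{shared}
Suppose that $C$ and $D$ are nonzero. Then $\pi_1^*\calC_{11}\cap\pi_2^*\calC_{21}$ contains a nonzero integrable 1-form if and only if $C\cdot D=0$ and $B\wedge C=0$. The second equation follows from the first unless $r_1=r_2=2$.
\end{cor}
\begin{proof}
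Such a form annihilates $V$, the $t_i$, the $s_i$ and all their brackets. It is therefore a multiple of $\w$, and it annihilates $\vb$ and $\vd$.

Conversely, if $C\cdot D=0$, then $s_2\in H$ and $\{\vc\}$ is parallel. By Proposition \ref{parallel}, $B\wedge C=0$ unless $r_1=r_2=2$. When $B\wedge C=0$, the distribution $H_0$ is involutive. It contains $s_2-s_1$, and $[t_2,s_2]$ is a multiple of $t_2$, so
\[
[t_2,s_1]=[t_2,s_2]-[t_2,s_2-s_1]\in H_0 .
\]
Hence $E\wedge C=0$ and $\w$ is integrable. It annihilates $V$ and the fibers of both projections, so it lies in both systems.
\end{proof}

The transformation \eqref{waveBT} shows that the exception $r_1=r_2=2$ does occur.

\subsubsection*{The converse}

\begin{thm}\label{tri}
Let $\scP$ be any parametric B\"acklund transformation for which $\calC_{11}$ or $\calC_{21}$ contains a nonzero integrable subsystem. Then exactly one of the following holds.
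\begin{enumerate}
\item[I.] $\scP$ preserves a characteristic coordinate. In this case $r_1,r_2\ge1$ and $B\wedge C=0$, and also $E\wedge C=0$ unless $r_1=2$.
\item[II.] No characteristic coordinate is preserved, $r_1=r_2$, and both systems are flat.
\item[III.] $r_i=1$ and $r_j=0$, where $\{i,j\}=\{1,2\}$. In this case $\I_j$ is flat or the parameter is removable over $\scM_j$.
\end{enumerate}
If $B\ne0$, then type I is equivalent to $B\wedge C=0$.
\end{thm}

The proof depends on the following lemma. A first integral on $\scM_i$ that does not descend to $\scM_j$ can serve as a fiber coordinate over $\scM_j$, and each of its values then yields a parallel section of $U^*$ on $\scM_j$.

\begin{lemma}\label{key}
Let $\{i,j\}=\{1,2\}$, and let $x$ be a first integral on $\scM_i$ with $t_jx\ne0$. If $\I_j$ is not flat, then $r_j=0$ and the parameter is removable over $\scM_j$.
\end{lemma}
\begin{proof}
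The map $(\pi_j,x,\lam)$ identifies $\scP$ locally with a product neighborhood in $\scM_j\times\R^2$. Since $V$ annihilates $x$ and $\lam$, a section $v$ of $V$ on $\scM_j$ lifts to the product unchanged. A section $X$ of $U$ lifts to
\[
\hat X=X+\sigma_{x,\lam}(X)\,\di_x ,
\]
where $\sigma_{x,\lam}$ is a two-parameter family of sections of $U^*$ over $\scM_j$. These sections vanish nowhere, since a nonzero differential of a first integral on $\scM_i$ has nonzero restriction to $U$. The bracket
\[
[v,\hat X]=[v,X]+v\bigl(\sigma_{x,\lam}(X)\bigr)\di_x
\]
lies in $U+V$, so $v(\sigma_{x,\lam}(X))=\sigma_{x,\lam}(\nabla_vX)$. Thus every $\sigma_{x,\lam}$ is parallel.

As $\I_j$ is not flat, any two parallel sections of $U^*$ are pointwise dependent. Fix a nowhere zero parallel section $\sigma_0$. Then
\[
\sigma_{x,\lam}=\varphi\,\sigma_0,
\]
where $\varphi$ is a nowhere zero function on $\scP$ annihilated by $V$.

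We know that $r_j\le1$. Suppose that $r_j=1$, with first integral $\xbar$. We may then take $\sigma_0=d\xbar|_U$, and $\varphi$ is a function of $\xbar,x,\lam$. On each slice, $dx-\varphi\,d\xbar$ is a nonzero 1-form in two variables, so it is integrable. It also annihilates $U+V$, which contradicts \eqref{generate}.

Hence $r_j=0$ and $\varphi=\varphi(x,\lam)$. Replace $x$ by a function $w(x,\lam)$ with $w_x=1/\varphi$. The lifts become $v$ and $X+\sigma_0(X)\di_w$, which do not involve $\lam$. In these coordinates $\di_\lam$ removes the parameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Suppose that a characteristic coordinate $\xi$ is preserved. Then $r_1,r_2\ge1$. If $C=0$ there is nothing more to prove, so let $C\ne0$. Proposition \ref{parallel} gives $B\wedge C=0$. If $r_1=1$, let $x$ be a first integral on $\scM_1$ with $dx\neq0$. On each slice $x$ and $\xi$ are functionally dependent, so $dx$ annihilates $H_0$. It also annihilates $s_1$. Therefore $H=\ker dx$ is involutive, and $E\wedge C=0$.

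Suppose that no coordinate is preserved. Let $L$ be the distribution on $\scP$ spanned by $V$ and its iterated brackets, and put $r=6-\rank L$. Computing these brackets with lifts of vector fields on $\scM_i$ shows that $d\pi_i$ maps $L$ onto the corresponding distribution on $\scM_i$, which has rank $5-r_i$. Since $L\subset\ker d\lam$,
\[
r_i=r\ \text{ if }t_i\in L,\qquad r_i=r-1\ \text{ if }t_i\notin L .
\]
Let $r_i>0$, let $x$ be a first integral on $\scM_i$ with $dx\neq0$, and let $j$ be the other index. Then $t_jx\ne0$ on a dense open set, for otherwise $x$ would be a preserved coordinate. As $L$ annihilates $x$, we get $t_j\notin L$ and $r_j=r-1$.

If $r_1$ and $r_2$ are both positive, this applies to both indices. Then $r_1=r_2$, and both systems are flat by Lemma \ref{key}. This is type II. If $r_j=0<r_i$, then $r=1$ and so $r_i=1$. Lemma \ref{key} now gives type III.

Finally, $B\ne0$ implies $C\ne0$, so the last assertion follows from Theorem \ref{suff}(i).
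\end{proof}

Every alternative occurs. The sine-Gordon transformation has type I, and so does the family built from \eqref{shear}, for which $r_1=2$ and $E\wedge C\ne0$. The transformations \eqref{LBT} and \eqref{waveBT} have type II, with ranks one and two. The two possibilities in type III occur separately in \S\ref{SLsec} and \S\ref{Chsec}.

\begin{proof}[Proof of Theorem \ref{main}]
Since neither system is flat, $r_1,r_2\le1$ and $C\ne0$. Cases (i) and (iii) of Theorem \ref{suff} show that (a) implies (b). Clearly (b) implies (c), and (c) implies (d). If (c) holds, types II and III are excluded. So $\scP$ has type I with $r_1=1$, which gives (a).

If $B\ne0$, then $B\wedge C=0$ is equivalent to (b), by Theorem \ref{suff}(i) and Proposition \ref{parallel}. If the parameter is essential and (d) holds, types II and III are again excluded, and (b) follows.
\end{proof}

\begin{rem}
The case $B=E=0$ is decided by one further derivative. If neither system is flat, Proposition \ref{parallel} and Theorem \ref{tri} show that (b) and (c) are both equivalent to the line $\{\vc\}$ being parallel, whatever $B$ and $E$ may be. For an essential parameter, so is (d).
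\end{rem}

Lemma \ref{key} also relates two of the properties considered in \cite{CI13}.

\begin{cor}
Let $\scB$ be a B\"acklund transformation between two wavelike equations, one of which is flat for neither of its characteristic systems. Then, after possibly interchanging $\xbar$ and $\ybar$, the variable $\xbar$ is a function of $x$ on $\scB$, and $\ybar$ is a function of $y$.
\end{cor}
\begin{proof}
Take $\scP=\scB\times\R$, let $\I_1$ be the equation that is not flat, and label the variables so that $dx\in\calC_{11}$ and $d\xbar\in\calC_{21}$. Then $r_1=1$, so Lemma \ref{key} forces $t_1\xbar=0$. Thus $\xbar$ descends to a first integral on $\scM_1$, which must be a function of $x$. The other characteristic system is treated in the same way.
\end{proof}

\subsubsection*{The relations $E\wedge C=0$ and $B\cdot D=0$}
Both relations hold in the four examples of \cite{CI05}, and both fail in \S\ref{Lsec}. To interpret the first, note that $\w$ annihilates the fibers of $\pi_1$. So at each point of $\scP$ it determines a line in $\calC_{11}\subset T^*\scM_1$.

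\begin{prop}\label{meaning}
\begin{enumerate}
\item Suppose $C\ne0$. Then $E\wedge C=0$ if and only if this line is constant along the curves $\theta_2=0$ in the fibers of $\pi_1$.
\item Suppose $B\wedge C\ne0$. Then $B\cdot D=0$ if and only if
\begin{equation}\label{flow}
s_2-s_1\equiv m\,[t_1,t_2]\mod t_1,t_2
\end{equation}
for some function $m$.
\end{enumerate}
\end{prop}
\begin{proof}
The curves in (1) are tangent to $s_1$, so the condition there is $[s_1,H]\subset H$. The distribution $V'+\{t_1,s_1\}$ is an inverse image under $d\pi_1$, so it is invariant under $s_1$. By \eqref{Hsplit}, the condition reduces to $\w([t_2,s_1])=0$, which is $E\wedge C=0$.

Applying $\pr$ to \eqref{flow} gives $\vd=m\vb$, so $B\cdot D=0$. Conversely, suppose $\vd=m\vb$, and let $Z=s_2-s_1-m[t_1,t_2]$. Then $Z\lam=0$ and $\pr Z=0$, so $Z\equiv v_0$ modulo $t_1,t_2$ for a section $v_0$ of $V$. For any section $v$ of $V$, equations \eqref{streq} give
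\[
\pr[v,Z]=-(\w^3\wedge\w^4)(v,v_0)\,\vc ,
\]
while \eqref{jacobi} shows that $\pr[v,Z]$ is a multiple of $\vb$. Since $\vb$ and $\vc$ are independent, $v_0=0$.
\end{proof}

Equation \eqref{flow} says that $\scB_\lam$ moves through $\scM_1\times\scM_2$ with normal velocity $(0,\,-m\,d\pi_2[t_1,t_2])$. Thus, when $B\wedge C\ne0$ and $B\cdot D=0$, the direction in which the family moves at each point is determined by the single transformation $\scB_\lam$.

\section*{Concluding Remarks}
Two questions about the transformations with $B\wedge C\ne0$ are not settled here.
\begin{itemize}
\item Theorem \ref{tri} confines type II to flat systems, and the examples show that it occurs for both possible ranks. Which flat systems admit a transformation of this type?
\item Equation \eqref{flow} can be read as an evolution equation for a single B\"acklund transformation. For which initial transformations does it have a solution with $m\ne0$?
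\end{itemize}

\begin{thebibliography}{9}
\bibitem{AF} I.~M. Anderson and M.~E. Fels, \emph{Symmetry reduction of exterior differential systems and B\"acklund transformations for PDE in the plane}, arXiv:1110.5777.
\bibitem{C02} J.~N. Clelland, \emph{Homogeneous B\"acklund transformations of hyperbolic Monge-Amp\`ere systems}, arXiv:math/0111208.
\bibitem{CI05} J.~N. Clelland and T.~A. Ivey, \emph{Parametric B\"acklund transformations I: Phenomenology}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1061--1093. Statements are numbered as in arXiv:math/0208035.
\bibitem{CI09} J.~N. Clelland and T.~A. Ivey, \emph{B\"acklund transformations and Darboux integrability for nonlinear wave equations}, Asian J. Math. \textbf{13} (2009), 15--64.
\bibitem{CI13} J.~N. Clelland and T.~A. Ivey, \emph{Geometric characterization and classification of B\"acklund transformations of sine-Gordon type}, arXiv:1311.4016.
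\bibitem{Hu} Y. Hu, \emph{Geometry of B\"acklund transformations II: Monge-Amp\`ere invariants}, arXiv:1904.02827.
\bibitem{IK} S. Igonin and J. Krasil'shchik, \emph{On one-parametric families of B\"acklund transformations}, arXiv:nlin/0010040.
\bibitem{S} V.~V. Sokolov, \emph{Pseudosymmetries and differential substitutions}, Funct. Anal. Appl. \textbf{22} (1988), 121--129.
\end{thebibliography}

\end{document}
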